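\documentclass[letterpaper,10pt]{article}

\usepackage[letterpaper,left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{float}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\Nscr}{\mathcal{N}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kt}{\widetilde{\mathrm{K}}}
\newcommand{\Ks}{\widetilde{\mathcal{K}}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\iso}{\cong}
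\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Derived invariants from negative $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent
    Antieau and Bragg used topological Hochschild homology to show that
    Fourier--Mukai partners of dimension at most three in positive
    characteristic have the same slopes, domino numbers, Hodge--Witt numbers,
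    zeta functions, and Betti numbers. We give a short proof of their theorem,
    for all primes and all smooth proper varieties of these dimensions, which
    uses no form of Hochschild homology. The domino numbers are found by
    counting composition factors in two $K$-groups of $X\times\Spec k[t]/(t^{m+1})$.

    \paragraph{Mathematics Subject Classification 2020.}
    14F08 -- 14F30 -- 19E08.
\end{abstract}

\section{Introduction}

This paper concerns the $p$-adic information carried by the derived category of
a variety. Fix a perfect field $k$ of characteristic $p>0$, and put $W=W(k)$
and $K=W[1/p]$.

\begin{itemize}
    \item Two smooth proper $k$-schemes $X$ and $Y$ are {\bf FM-equivalent}
        when some kernel $P\in\Dscr^b(X\times_kY)$ defines an equivalence
        $\Phi_P\colon\Dscr^b(X)\to\Dscr^b(Y)$.
    \item A {\bf derived invariant} is a quantity which takes the same value on
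        FM-equivalent schemes.
\end{itemize}

Our purpose is to give a simpler proof of the main theorem of Antieau and
Bragg~\cite[Theorem~1.2]{AB}.

\begin{theorem}[Antieau--Bragg]\label{thm:main}
    FM-equivalent smooth proper $k$-schemes of dimension $d\leq 3$ have the same
    \begin{enumerate}
        \item[{\rm (1)}] Frobenius slopes, counted with multiplicity, on each
            $\H^j(W\Omega^i_X)\otimes_WK$ and each $\H^n(X/K)$,
        \item[{\rm (2)}] domino numbers $T^{i,j}$,
        \item[{\rm (3)}] Hodge--Witt numbers $h^{i,j}_W$,
        \item[{\rm (4)}] zeta function, when $k$ is finite, and
        \item[{\rm (5)}] Betti numbers $b_n=\dim_K\H^n(X/K)$.
    \end{enumerate}
\end{theorem}

Part (4) is due to Honigs~\cite{honigs} for projective varieties, and, as
Antieau and Bragg point out, her method also gives (1) and (5). Part (3) is a
formal consequence of (1) and (2). The difficulty lies in (2), because dominoes
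are $p$-power torsion and rational correspondences cannot detect them.

The only earlier proof of (2) known to us is the one in~\cite{AB}. It starts
from the spectrum $\TR(X)$, which is built from the cyclotomic structure on
topological Hochschild homology, and from Hesselholt's computation~\cite{hesselholt} of its
homotopy sheaves. One then shows that the descent spectral
sequence respects the three operators $F$, $V$, $\dd$, that $\TR_*(X)$ is a
coherent module over the Raynaud ring, and that its dominoes are related to those
of $X$. Antieau and Bragg suggest that such topological constructions
are needed, even for surfaces~\cite[Sections~1 and~5.2]{AB}.

We use instead the algebraic $K$-groups of $X_A=X\times_k\Spec A$ for $A$ an Artin
local ring. The lowest of these groups is the top cohomology of the sheaf of
units. This observation alone gives the following statement about the
{\bf Artin--Mazur functor}
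$\Phi^d_X(A)=\ker(\H^d_\et(X_A,\Gm)\to\H^d_\et(X,\Gm))$ of~\cite{artin-mazur}. For Calabi--Yau
varieties it is~\cite[Proposition~1.1]{AB}.

\begin{proposition}\label{prop:AM}
    The functor $\Phi^d_X$ is a derived invariant of smooth proper varieties of
    any dimension $d$.
\end{proposition}

We prove this in Section~\ref{sec:K}. In Section~\ref{sec:truncated} we take
$A=k[t]/(t^{m+1})$, let $k^\times$ rescale $t$, and count composition factors in
the two lowest $K$-groups. The answer is expressed by the numbers
\[
    h_n^{i,j}=\length_W\H^j(X,W_n\Omega^i_X),
\]
which for $n=1$ are the Hodge numbers.

\begin{theorem}\label{thm:lengths}
    Let $n\geq 2$. The number $h_n^{0,d}$ is a derived invariant of smooth proper
    varieties of dimension $d$, and $h_n^{0,2}+h_n^{1,3}$ is a derived
    invariant of smooth proper threefolds.
\end{theorem}

In Section~\ref{sec:invariants} we deduce Theorem~\ref{thm:main}(2) by letting
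$n$ tend to infinity. The lengths grow linearly, and their growth rates are sums
of domino numbers and terms determined by the slopes.

Since only lengths are compared, we never put $F$, $V$, $\dd$, or even a
$W$-module structure on an invariant of the category. Cyclotomic spectra, the
compatibility and coherence results for $\TR$, and the rational degeneration
results obtained through $\TP$ all drop out of the proof. What we need in their
place is Zariski descent for $K$-theory and, for threefolds only, the
description of $\K_2$ of a local ring by symbols. The latter goes back to
Bloch~\cite{bloch}; we quote it in the form given by
R\"ulling--Saito~\cite{RS}, which includes $p=2$. We also prove directly the
Popa--Schnell theorem on Picard varieties, which is quoted in~\cite{AB}, by an
argument due to Abuaf~\cite{abuaf}.

Several other ideas are borrowed. From~\cite{AB} we keep the plan of looking at
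the bottom corner of a descent spectral sequence, the use of the structure theorem of
Illusie--Raynaud, and the final appeal to Ekedahl's duality.
Hesselholt~\cite{hesselholt} identified $\TR$ with the $p$-typical curves on
$K$-theory; this suggests which $K$-groups to examine, although we do not use his
theorem. The relation between negative $K$-groups and the top cohomology of
units appears in Weibel's work on singular surfaces~\cite{weibel-surfaces}, and
Stienstra~\cite{stienstra} studied the cohomology of $K$-sheaves on
thickenings by Cartier theory. Recently Matsumoto~\cite{matsumoto} used the lowest
homotopy group of finite-level $\TR$ with coefficients to prove that
quasi-$F$-split heights are derived invariants.

\paragraph{Conventions.}
An FM-equivalence matches connected components. If $X$ and $Y$ are connected,
then they have the same dimension, the ring $\mathrm{End}(P)$ identifies their
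fields of constants with a single finite extension $k'$ of $k$, and $P$ lives on
$X\times_{k'}Y$. The quantities in Theorem~\ref{thm:main} are determined by those of
the components over their fields of constants. We therefore assume from now on
that $X$ and $Y$ are smooth, proper, and geometrically connected of dimension
$d$. They need not be projective.

The inverse of $\Phi_P$ has a kernel $Q$, and both convolutions of $P$ with $Q$
are structure sheaves of diagonals. Hence $P$ gives an equivalence of categories
of perfect complexes after base change to any $k$-algebra. Sheaf cohomology is
taken in the Zariski topology unless marked otherwise, and $\H^n(X/K)$ is rational
crystalline cohomology.

\section{Algebraic $K$-theory}\label{sec:K}

Let $A$ be an Artin local $k$-algebra with maximal ideal $\mfrak$ and residue
field $k$. We write $\K_i$ for the nonconnective $K$-groups of perfect
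complexes~\cite{TT}.

\begin{definition}
    The {\bf reduced $K$-groups} of $X_A$ are
    $\Kt_i(X_A)=\ker(\K_i(X_A)\to\K_i(X))$. We let $\Ks_i$ be the sheaf on
    $X$ associated to $U\mapsto\Kt_i(U_A)$.
\end{definition}

The equivalences defined by $P$ commute with base change in $A$. They therefore
give isomorphisms
\begin{equation}\label{eq:invariance}
    \Kt_i(X_A)\iso\Kt_i(Y_A)
\end{equation}
which are natural in $A$. Since $X\to X_A$ has a retraction, Zariski
descent~\cite[Theorem~10.3]{TT} yields a convergent {\bf descent spectral sequence}
\begin{equation}\label{eq:descent}
    \E_2^{i,j}=\H^j(X,\Ks_i)\Rightarrow\Kt_{i-j}(X_A),
\end{equation}
also natural in $A$, in which $d_r$ has bidegree $(r-1,r)$. Its terms vanish for
$j>d$. They also vanish for $i\leq 0$, because the nonpositive $K$-groups of a
ring do not change modulo a nilpotent ideal. As $\K_1$ of a local ring is its
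group of units, we have $\Ks_1=1+\Oscr_X\otimes_k\mfrak$.

\begin{figure}[H]
    \centering
    \begin{tikzcd}[row sep=small]
        \H^3(\Ks_1)&\H^3(\Ks_2)&\cdots\\
        \H^2(\Ks_1)&\H^2(\Ks_2)&\cdots\\
        \H^1(\Ks_1)\arrow{uur}&\H^1(\Ks_2)&\cdots\\
        \H^0(\Ks_1)&\H^0(\Ks_2)&\cdots
    \end{tikzcd}
    \caption{The first two columns of~\eqref{eq:descent} for a threefold. The
    arrow is the one differential which could affect a negative $K$-group.}
    \label{fig:descent}
\end{figure}

\begin{lemma}\label{lem:bottom}
    There is an isomorphism $\Kt_{1-d}(X_A)\iso\H^d(X,\Ks_1)$. If $d=3$, there
    is also an exact sequence
    \[
        0\to\H^3(X,\Ks_2)\to\Kt_{-1}(X_A)\to\H^2(X,\Ks_1)\to 0.
    \]
    Both are natural in $A$.
\end{lemma}

\begin{proof}
    The only term of~\eqref{eq:descent} with $i-j=1-d$ is $\E_2^{1,d}$, and no
    nonzero differential enters or leaves it. For the second claim we must show
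    that the arrow in Figure~\ref{fig:descent} vanishes, or equivalently that
    the edge map
    \[
        \Kt_0(X_A)\to\H^1(X,\Ks_1)=\ker(\Pic(X_A)\to\Pic(X))
    \]
    is surjective. The determinant is a map from the $K$-theory space to the
    Picard groupoid, compatible with restriction to open sets, and it induces the
    identification of $\K_1$ of a local ring with its units. So the edge map is
    the determinant, up to sign. A line bundle $L$ on $X_A$ which is trivial on
    $X$ is the determinant of $[L]-[\Oscr]\in\Kt_0(X_A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AM}]
    We have $\Phi^d_X(A)=\H^d_\et(X,1+\Oscr_X\otimes\mfrak)$. The powers of
    $\mfrak$ filter this sheaf with coherent quotients, so its \'etale and
    Zariski cohomology agree. By Lemma~\ref{lem:bottom},
    $\Phi^d_X(A)\iso\Kt_{1-d}(X_A)$. Now apply~\eqref{eq:invariance}.
\end{proof}

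\section{Truncated polynomial algebras}\label{sec:truncated}

We now prove Theorem~\ref{thm:lengths}. The sheaves $W_n\Omega^i_X$ commute
with extension of the perfect ground field~\cite[I.1.9.2]{illusie}, so the
numbers $h_n^{i,j}$ may be computed over an algebraic closure.

\begin{notation}
    In this section $k$ is algebraically closed and $A=k[t]/(t^{m+1})$ with
    $m\geq 1$. An element $a\in k^\times$ acts on $A$ by $t\mapsto at$. This makes
    $\Kt_i(X_A)$ and $\Ks_i$ into modules over the group ring $\ZZ[k^\times]$.
\end{notation}

Let $\WW_m\Omega^*_X$ be the big de Rham--Witt complex of length $m$. It is a
product of $p$-typical ones: there is an isomorphism of sheaves of graded rings
\begin{equation}\label{eq:big}
    \WW_m\Omega^*_X\iso\prod_{e\leq m,\ p\nmid e}W_{n(e)}\Omega^*_X,
    \qquad n(e)=\#\{s\geq 0: ep^s\leq m\},
\end{equation}
which sends a Teichm\"uller element $[a]$ to $([a^e])_e$
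(see~\cite{HM} and~\cite[Section~4.1]{RS}). We let $a\in k^\times$ act on
$\WW_m\Omega^i_X$ as multiplication by $[a]$.

In degree zero we have the usual description of big Witt vectors by power series,
\begin{equation}\label{eq:gamma}
    \gamma\colon\WW_m\Oscr_X\xrightarrow{\ \sim\ }\Ks_1,\qquad\gamma(V_e[x])=1-xt^e.
\end{equation}
It is $k^\times$-equivariant because $[a]V_e[x]=V_e[a^ex]$. To state the analog in
degree one, let $\Sscr$ be the sheaf on $X$ whose stalk at $x$ is the local ring
of $X\times\Spec k[t]$ at $(x,0)$. For $r\geq 1$, let $\Uscr^r$ be the subsheaf
of the constant sheaf $\K_2(k(X)(t))$ generated by the symbols $\{1-t^rf,g\}$ with
$f\in\Sscr$ and $g\in\Sscr[1/t]^\times$.

\begin{theorem}[{\cite[Section~4.1 and Theorem~4.8]{RS}}]\label{thm:RS}
    The sheaf $\WW_m\Omega^1_X$ is generated additively by the forms $w\dlog[u]$
    and $\dd w$, where $w\in\WW_m\Oscr_X$ and $u\in\Oscr_X^\times$. The rules
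    \[
        w\dlog[u]\mapsto\{\gamma(w),u\},\qquad \dd w\mapsto-\{\gamma(w),t\}
    \]
    define an isomorphism $\WW_m\Omega^1_X\iso\Uscr^1/\Uscr^{m+1}$.
\end{theorem}

This isomorphism is equivariant as well. For the first kind of generator this
follows from the equivariance of $\gamma$. For the second, $t\mapsto at$ takes
$-\{\gamma(w),t\}$ to $-\{\gamma([a]w),t\}-\{\gamma([a]w),a\}$, which is the
image of $\dd([a]w)-[a]w\dlog[a]=[a]\dd w$.

We do not need to know $\Ks_2$ exactly, and the following bounds suffice. For
comparisons of this kind in all degrees, as pro-sheaves, see
Morrow~\cite{morrow} and Gupta--Krishna~\cite{GK}.

\begin{lemma}\label{lem:sandwich}
    There are $k^\times$-equivariant surjections
    $\WW_{m+1}\Omega^1_X\twoheadrightarrow\Ks_2\twoheadrightarrow\WW_m\Omega^1_X$.
\end{lemma}

\begin{proof}
    The stalks of $\Sscr$ are local rings of a smooth variety, so $\K_2(\Sscr)$
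    is a subsheaf of $\K_2(k(X)(t))$ by~\cite[\S7, Theorem~5.11]{quillen}. Put
    $\Nscr^r=\ker(\K_2(\Sscr)\to\K_2(\Sscr/t^r))$. For a local ring with
    infinite residue field, $\K_2$ is generated by symbols of units, subject to
    bilinearity and the Steinberg relation~\cite{vdK}. Units and Steinberg
    relations lift from $\Sscr/t^r$ to $\Sscr$. It follows that
    $\Ks_2=\Nscr^1/\Nscr^{m+1}$, and that $\Nscr^r$ is generated by the symbols
    $\{1-t^rf,u\}$ with $u\in\Sscr^\times$.

    Since $\Sscr[1/t]^\times=\Sscr^\times\cdot t^{\ZZ}$, the sheaf $\Uscr^r$
    is generated by $\Nscr^r$ and the symbols $\{1-t^rf,t\}$. Such a symbol
    equals the Dennis--Stein symbol $\langle t^{r-1}f,t\rangle\in\K_2(\Sscr)$.
    Dennis--Stein symbols are natural in the ring and vanish when either entry
    is zero~\cite[III.5.11]{kbook}, so this one lies in $\Nscr^1$, and in
    $\Nscr^{r-1}$ if $r\geq 2$. Therefore
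    \[
        \Uscr^1=\Nscr^1\qquad\text{and}\qquad
        \Uscr^{m+2}\subseteq\Nscr^{m+1}\subseteq\Uscr^{m+1}.
    \]
    All of these subsheaves are stable under $k^\times$, and the lemma follows from
    Theorem~\ref{thm:RS}.
\end{proof}

The action of $k^\times$ lets us single out the factor $e=1$ of~\eqref{eq:big}.

\begin{definition}
    For $e\geq 1$, let $k_e$ be the additive group of $k$ with $a\in k^\times$
    acting as $a^e$. It is a simple $\ZZ[k^\times]$-module, since $k^\times$ permutes
    its nonzero elements transitively. For a $\ZZ[k^\times]$-module $M$ of finite
    length, let $\nu(M)$ be the number of composition factors isomorphic to $k_1$.
\end{definition}

\begin{lemma}\label{lem:nu}
    If $p^{n-1}\leq m<p^n$, then $\H^j(X,\WW_m\Omega^i_X)$ has finite length
    over $\ZZ[k^\times]$, and $\nu(\H^j(X,\WW_m\Omega^i_X))=h^{i,j}_n$.
\end{lemma}

\begin{proof}
    The factor of~\eqref{eq:big} indexed by $e$ contributes
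    $\H^j(X,W_{n(e)}\Omega^i_X)$, a $W$-module of finite length on which $a$ acts
    as $[a^e]$. A composition series over $W$ has all its quotients isomorphic
    to $k_e$. An isomorphism $k_1\to k_e$ must have the form $a\mapsto ca^e$ with
    $c\neq 0$, and this map is additive only if $e$ is a power of $p$. Thus
    only $e=1$ contributes to $\nu$, and $n(1)=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
    Take $m=p^{n-1}$. By~\eqref{eq:gamma} and Lemma~\ref{lem:nu}, we have
    $\nu(\H^j(X,\Ks_1))=h_n^{0,j}$ for all $j$. Lemma~\ref{lem:bottom} then gives
    \[
        \nu(\Kt_{1-d}(X_A))=h_n^{0,d}.
    \]
    Suppose that $d=3$. The functor $\H^3(X,-)$ is right exact, so
    Lemma~\ref{lem:sandwich} gives equivariant surjections
    \[
        \H^3(X,\WW_{m+1}\Omega^1_X)\twoheadrightarrow\H^3(X,\Ks_2)
        \twoheadrightarrow\H^3(X,\WW_m\Omega^1_X).
    \]
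    As $n\geq 2$, we have $m+1<p^n$. By Lemma~\ref{lem:nu}, $\nu$ takes the value
    $h_n^{1,3}$ on both outer terms, and hence on the middle one. The exact sequence of
    Lemma~\ref{lem:bottom} now gives
    \[
        \nu(\Kt_{-1}(X_A))=h_n^{0,2}+h_n^{1,3}.
    \]
    The isomorphisms~\eqref{eq:invariance} are natural in $A$, so they are
    $k^\times$-equivariant and preserve $\nu$.
\end{proof}

\section{Derived invariants in low dimensions}\label{sec:invariants}

We return to an arbitrary perfect field $k$ of characteristic $p$, and fix an
FM-equivalence $\Phi=\Phi_P$ from $X$ to $Y$. We treat the rational invariants
first, because the slopes enter the growth rates of the $h_n^{i,j}$.

\subsection{Picard varieties}

Let $J_X$ be the abelian variety $(\Pic^0_X)_{\mathrm{red}}$. For projective
varieties the next result is due to Popa--Schnell~\cite{PS} over the complex
numbers, and to Achter, Casalaina-Martin, Honigs, and
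Vial~\cite[Theorem~A.1]{honigs} over any field. The idea of the proof below is
from Abuaf~\cite{abuaf}, who works with projective varieties in characteristic
zero.

\begin{proposition}\label{prop:picard}
    The abelian varieties $J_X$ and $J_Y$ are isogenous over $k$.
\end{proposition}

\begin{proof}
    Every coherent sheaf on $X$ has a left resolution by finite sums of line
    bundles~\cite[Exercise~III.6.8]{hartshorne}. Since $X$ is smooth, the sheaf is a
    direct summand in $\Dscr^b(X)$ of a long enough truncation of this resolution.
    So line bundles generate $\Dscr^b(X)$ as a thick subcategory, and $\Phi$ cannot send
    all of them to complexes which vanish at the generic point of $Y$. Choose a line
    bundle $L$ such that $E=\Phi(L)$ has a cohomology sheaf $\Hscr$ of rank $r>0$.

    The formula
    \[
        u(M)=\det\bigl(\Phi^{-1}(E\otimes M)\bigr)\otimes L^{-1}
    \]
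    makes sense in families and defines a morphism $\Pic_Y\to\Pic_X$ preserving
    the origin. It restricts to a homomorphism $u\colon J_Y\to J_X$. We check
    over $\bar k$ that its kernel is finite. The complex $\Phi^{-1}(E\otimes M)$ is
    a line bundle when $M=\Oscr_Y$. As $X$ is proper, it is a line bundle for all $M$ in an
    open neighborhood $U$ of the origin. If $M\in U$ and $u(M)$ is trivial, then
    $\Phi^{-1}(E\otimes M)\iso L$, so $E\otimes M\iso E$ and
    $\Hscr\otimes M\iso\Hscr$. Taking determinants shows that $M^{\otimes r}$ is
    trivial. Thus $U\cap\ker u$ is finite, and so is $\ker u$. By symmetry $J_X$
    and $J_Y$ have the same dimension, so $u$ is an isogeny.
\end{proof}

\subsection{Slopes and zeta functions}

Here we follow the Mukai vector argument of Lieblich--Olsson~\cite{LO} and
Honigs~\cite{honigs}. We use that rational crystalline cohomology is a Weil
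cohomology on smooth proper varieties (see~\cite{petrequin,CD} for the
nonprojective case), together with the following facts.
\begin{enumerate}
    \item[(a)] $\H^1(X/K)$ is the first cohomology of the Albanese variety, which
        is dual to $J_X$~\cite[II.3.11.2]{illusie}.
    \item[(b)] The slopes of $\H^n(X/K)$ are symmetric under $\lambda\mapsto
        n-\lambda$~\cite[Corollary~2.2.4]{suh}.
    \item[(c)] $(\H^j(W\Omega^i_X)\otimes_WK,p^iF)$ is the part of
        $\H^{i+j}(X/K)$ with slopes in $[i,i+1)$~\cite[II.3.5]{illusie}.
\end{enumerate}
The Tate twist $M(i)$ is $M$ with its Frobenius divided by $p^i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (1), (4), (5)}]
    By Grothendieck--Riemann--Roch~\cite[Theorem~18.3]{fulton}, the rational
    correspondences $\ch(P)\td(X)$ and $\ch(Q)\td(Y)$ are mutually inverse. A
    cycle of codimension $c$ on $X\times Y$ maps $\H^n(X/K)$ to
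    $\H^{n+2(c-d)}(Y/K)(c-d)$ compatibly with Frobenius. Hence the isocrystals
    \begin{equation}\label{eq:mukai}
        \bigoplus_i\H^{2i}(X/K)(i)\qquad\text{and}\qquad\bigoplus_i\H^{2i+1}(X/K)(i)
    \end{equation}
    are derived invariants. By Proposition~\ref{prop:picard}, fact (a), and Poincar\'e
    duality, the slopes of $\H^0$, $\H^1$, $\H^{2d-1}$, and $\H^{2d}$ are
    derived invariants. Remove these from~\eqref{eq:mukai}. If $d\leq 1$, nothing remains,
    and if $d=2$, only $\H^2(1)$ remains. If $d=3$, what remains is $\H^3(1)$ in the odd part
    and $\H^2(1)\oplus\H^4(2)$ in the even part. The last two summands are dual
    to each other, so by (b) they have the same slopes. Thus the slopes of every
    $\H^n(X/K)$ are derived invariants. This gives (5), and together with (c) it
    gives (1).

    If $k$ is finite, run the same argument with $\H^n_\et(X_{\bar k},\QQ_\ell)$
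    for a prime $\ell\neq p$, and with Frobenius eigenvalues in place of slopes.
    Fact (b) is replaced by the statement that the multiset of eigenvalues on $\H^2(1)$
    is stable under inversion. This holds because the characteristic polynomial has
    rational coefficients and all its complex roots have absolute value
    one~\cite[3.3.9]{deligne}. So the eigenvalues on every $\H^n$ are derived
    invariants, and the trace formula gives (4).
\end{proof}

\subsection{Domino numbers}

Fix $j$ and write $M^i=\H^j(W\Omega^i_X)$. This is a $W$-module with semilinear
operators $F$ and $V$ satisfying $FV=VF=p$, and with a differential
$\dd\colon M^i\to M^{i+1}$. It has submodules $B^i\subseteq Z^i$, stable under
$F$ and $V$, given by
\[
    B^i=\bigcup_{n\geq 0}F^n\dd M^{i-1},\qquad Z^i=\bigcap_{n\geq 0}\ker(\dd V^n).
\]
Put $D^i=M^i/Z^i$.

\begin{definition}
    The map $\dd\colon D^i\to B^{i+1}$ is the {\bf domino} of $X$ in bidegree
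    $(i,j)$, and $T^{i,j}=\dim_kD^i/VD^i$ is the corresponding {\bf domino number}.
\end{definition}

We need two classical results about a single variety. The first is contained
in~\cite[I.2.18, I.3.8, II.2.2]{IR}; see~\cite[Section~1]{MR} for a summary.

\begin{theorem}[Illusie--Raynaud]\label{thm:IR}
    With the notation above,
    \begin{enumerate}
        \item[{\rm (i)}] $Z^i/B^i$ is a finitely generated $W$-module,
        \item[{\rm (ii)}] $V$ is injective on $D^i$ and $T^{i,j}$ is finite, and
        \item[{\rm (iii)}] $V$ is nilpotent on $B^{i+1}$, and
            $\dd\colon D^i\to B^{i+1}$ has kernel and cokernel of finite length.
    \end{enumerate}
\end{theorem}

The second is Ekedahl's duality~\cite[Corollary~IV.3.5.1]{ekedahl1}:
\begin{equation}\label{eq:ekedahl}
    T^{i,j}=T^{d-2-i,\,d+2-j}.
\end{equation}
It shows in particular that $T^{i,j}=0$ unless $0\leq i\leq d-2$ and $2\leq j\leq d$.

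Let $s^{i,j}=\sum(1-\lambda)$, where $\lambda$ runs over the slopes of $F$ on
$\H^j(W\Omega^i_X)\otimes_WK$, with multiplicity. The next lemma is a length
count of the kind which underlies Crew's formula~\cite{crew}.

\begin{lemma}\label{lem:growth}
    As $n\to\infty$, we have
    \begin{align*}
        h_n^{0,j}&=n\,(s^{0,j}+T^{0,j})+O(1)\quad\text{for every $j$},\\
        h_n^{1,d}&=n\,(s^{1,d}+T^{1,d}+T^{0,d})+O(1).
    \end{align*}
\end{lemma}

\begin{proof}
    We first show that on $C^i=M^i/B^i$ the operator $V^n$ satisfies
    \begin{equation}\label{eq:count}
        \length\ker(V^n|C^i)=O(1),\qquad
        \length(C^i/V^nC^i)=n\,(s^{i,j}+T^{i,j})+O(1).
    \end{equation}
    By Theorem~\ref{thm:IR}(i), $C^i$ has a $V$-stable filtration whose three
    quotients are a module of finite length, a finite free $W$-module, and
    $D^i$. On the free module $V=pF^{-1}$ is injective, and the length of its cokernel is the
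    valuation of its determinant, which is $s^{i,j}$. (The modules $B^i$ and $D^i$
    do not affect the slopes, since they are $p$-power torsion by~(iii).) On $D^i$ the
    operator $V$ is injective with cokernel of length $T^{i,j}$. The snake lemma
    now gives~\eqref{eq:count}.

    The sequence $0\to W\Oscr_X\xrightarrow{V^n}W\Oscr_X\to W_n\Oscr_X\to 0$ yields
    \[
        0\to\H^j(W\Oscr_X)/V^n\to\H^j(W_n\Oscr_X)\to
        \ker\bigl(V^n|\H^{j+1}(W\Oscr_X)\bigr)\to 0.
    \]
    Since $B^0=0$, the first formula follows from~\eqref{eq:count}.

    Now let $j=d$. The sheaf $W_n\Omega^1_X$ is the quotient of $W\Omega^1_X$ by
    $V^nW\Omega^1_X+\dd V^nW\Oscr_X$~\cite[I.3.31]{illusie}, and $\H^d(X,-)$ is
    right exact. So $\H^d(W_n\Omega^1_X)=M^1/(V^nM^1+\dd V^nM^0)$. For large
    $n$ we have $V^nB^1=0$. Apply the snake lemma to $V^n$ on
    $0\to B^1\to M^1\to C^1\to 0$, and then divide by
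    $\dd V^nM^0=\dd V^nD^0\subseteq B^1$. This gives an exact sequence
    \[
        \ker(V^n|C^1)\to B^1/\dd V^nD^0\to\H^d(W_n\Omega^1_X)\to C^1/V^nC^1\to 0.
    \]
    By Theorem~\ref{thm:IR}(iii), the map $\dd\colon D^0/V^nD^0\to B^1/\dd V^nD^0$ has
    kernel and cokernel of length bounded independently of $n$. Hence the second
    term of the sequence has length $nT^{0,d}+O(1)$, and~\eqref{eq:count} accounts for the first
    and the fourth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (2)}]
    The numbers $s^{i,j}$ are derived invariants by part (1). Divide the
    invariants of Theorem~\ref{thm:lengths} by $n$ and let $n\to\infty$. By
    Lemma~\ref{lem:growth}, $T^{0,d}$ is a derived invariant, and for $d=3$ so is
    \[
        T^{0,2}+T^{1,3}+T^{0,3}.
    \]
    If $d\leq 2$, then~\eqref{eq:ekedahl} shows that all domino numbers other than
    $T^{0,d}$ vanish. If $d=3$, it shows that the only ones which can be nonzero are
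    $T^{0,3}=T^{1,2}$ and $T^{0,2}=T^{1,3}$. These are determined by the two
    invariants $T^{0,3}$ and $2T^{0,2}+T^{0,3}$.
\end{proof}

\subsection{Hodge--Witt and Hodge numbers}

\begin{definition}
    Put $m^{i,j}=\sum\max(0,1-|\lambda-i|)$, where $\lambda$ runs over the slopes of
    $\H^{i+j}(X/K)$, with multiplicity. Ekedahl's {\bf Hodge--Witt numbers} are
    \[
        h_W^{i,j}=m^{i,j}+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2}.
    \]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (3)}]
    Every term on the right is a derived invariant by parts (1) and (2).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The applications to Hodge
numbers in~\cite[Theorems~1.3 and~1.4]{AB} are now independent of
topological Hochschild homology as well. We recall how Antieau and Bragg deduce them. The
variety $X$ is {\bf Mazur--Ogus} if its crystalline cohomology is torsion free
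and its Hodge--de Rham spectral sequence degenerates at $\E_1$. Equivalently,
$b_n=\sum_{i+j=n}h^{i,j}$ for all $n$.

\begin{corollary}[Antieau--Bragg]
    Let $X$ and $Y$ be FM-equivalent of dimension $d\leq 3$. Then
    $\chi(\Omega^i_X)=\chi(\Omega^i_Y)$ for all $i$. If $d\leq 2$, then $X$ and
    $Y$ have the same Hodge numbers. The same holds if $d=3$, $p\geq 3$, and $X$ is
    Mazur--Ogus, and in that case $Y$ is Mazur--Ogus too.
\end{corollary}

\begin{proof}
    The first claim follows from Crew's formula
    $\chi(\Omega^i_X)=\sum_j(-1)^jh_W^{i,j}$~\cite{crew}. In the other cases
    $d\leq p$, so $\sum_{i-j=n}h^{i,j}$ is the dimension of the $n$th ordinary Hochschild
    homology group~\cite{AV} and is a derived invariant. This settles $d\leq 1$.
    For a surface, these sums and $\chi(\Oscr_X)$ determine in turn $h^{0,2}$,
    $h^{0,1}$, $h^{1,2}$, and $h^{1,1}$, and Serre duality gives the rest. For
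    threefolds we use Ekedahl's relations $h_W^{i,j}\leq h^{i,j}$ and
    $\sum_{i+j=n}h_W^{i,j}=b_n$~\cite[IV.3]{ekedahl2}. When $X$ is Mazur--Ogus
    they give $h^{i,j}(X)=h_W^{i,j}(X)=h_W^{i,j}(Y)\leq h^{i,j}(Y)$. The sum of all
    Hodge numbers is the same for $X$ and $Y$, so equality holds throughout. As the
    Betti numbers agree, $Y$ is Mazur--Ogus.
\end{proof}

Some hypothesis is needed for threefolds: Addington and Bragg~\cite{AdB} found
FM-equivalent threefolds in characteristic $3$ whose Hodge numbers differ.

\end{document}
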